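\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[abbrev]{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title[Radial extremal solutions via resolvents]{A short proof of the regularity of radial extremal solutions for the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Capella, D\'avila, Dupaigne and Sire on the extremal solution of
\[
\left\{
\begin{aligned}
(-\Delta)^s u&=\lambda f(u) &&\text{in $B_1\subset\R^n$,}\\
u&=0 &&\text{on $\partial B_1$,}
\end{aligned}
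\right.
\]
where $(-\Delta)^s$ is the spectral fractional Laplacian and $f$ is positive, nondecreasing and superlinear. The solution is written as a superposition of solutions of linear ordinary differential equations, and no extension problem is needed. In high dimensions the argument also reaches the endpoint of their pointwise estimate.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extremal solution of the problem
\begin{equation}\label{problem}
\left\{
\begin{aligned}
(-\Delta)^s u&=\lambda f(u) &&\text{in $B_1$,}\\
u&=0 &&\text{on $\partial B_1$,}
\end{aligned}
\right.
\end{equation}
in the unit ball of $\R^n$, with $n\ge2$, $0<s<1$ and $\lambda>0$. The operator is the spectral one. If $0<\mu_1<\mu_2\le\dots$ are the Dirichlet eigenvalues of $-\Delta$ in $B_1$ and $\varphi_1>0,\varphi_2,\dots$ are corresponding orthonormal eigenfunctions, then $(-\Delta)^s\varphi_k=\mu_k^s\varphi_k$. Its energy space $H$ consists of the functions $u=\sum u_k\varphi_k$ with $\|u\|_H^2=\sum\mu_k^su_k^2<\infty$. We work throughout with the inverse operator
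\[
G=(-\Delta)^{-s}.
\]

The nonlinearity $f\in C^1([0,\infty))$ is assumed to be nondecreasing, with
\begin{equation}\label{hyp}
f(0)>0\qquad\text{and}\qquad\lim_{\tau\to\infty}\frac{f(\tau)}{\tau}=\infty .
\end{equation}

\begin{definition}
A bounded solution of \eqref{problem} is a nonnegative function $u\in L^\infty(B_1)$ such that $u=\lambda Gf(u)$. It is minimal if it lies below every other bounded solution.
\end{definition}

Since $G$ maps $L^2(B_1)$ into $H$, these are exactly the nonnegative solutions in $H\cap L^\infty(B_1)$. We also express stability through $G$.

\begin{definition}
A bounded solution $u$ is semi-stable if $V=\lambda f'(u)$ satisfies
\begin{equation}\label{stability}
\int_{B_1}V\psi\,G(V\psi)\,dx\le\int_{B_1}V\psi^2\,dx\qquad\text{for all }\psi\in L^2(B_1).
\end{equation}
\end{definition}

Inequality \eqref{stability} says that $G^{1/2}V^{1/2}$ is a contraction of $L^2(B_1)$. The same statement for the adjoint is the usual condition $\int V\xi^2\le\|\xi\|_H^2$ for $\xi\in H$.

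The facts we need about minimal solutions are known from \cite{CDDS}. We reprove them in Section~\ref{sec:existence}, so that nothing is quoted from that paper.

\begin{prop}\label{exist}
There is $\lambda^*\in(0,\infty)$ such that \eqref{problem} has no bounded solution for $\lambda>\lambda^*$, and has a minimal bounded solution $u_\lambda$, nondecreasing in $\lambda$, for $0<\lambda<\lambda^*$. Moreover:
\begin{itemize}
\item[(i)] $u_\lambda$ is radially nonincreasing and $(1-|x|)\nabla u_\lambda\in L^2(B_1)$;
\item[(ii)] $\|f(u_\lambda)\|_{L^1(B_1)}+u_\lambda(1/2)\le C$, with $C$ independent of $\lambda$;
\item[(iii)] $u_\lambda$ is semi-stable.
\end{itemize}
\end{prop}

The \emph{extremal solution} is $u^*=\lim_{\lambda\nearrow\lambda^*}u_\lambda$. By (ii) and monotone convergence, it is a weak solution for $\lambda=\lambda^*$ in the sense of \cite{CDDS}. Set
\[
\gamma=\frac n2-1-\sqrt{n-1}-s .
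\]
Since $2\gamma=(\sqrt{n-1}-1)^2-2(s+1)$, we have $\gamma<0$ exactly when $n<2(s+2+\sqrt{2(s+1)})$.

\begin{theorem}\label{main}
Let $n\ge2$ and let $u^*$ be the extremal solution of \eqref{problem}.
\begin{itemize}
\item[(a)] If $n<2(s+2+\sqrt{2(s+1)})$, then $u^*\in L^\infty(B_1)$.
\item[(b)] If $n\ge2(s+2+\sqrt{2(s+1)})$, then for $0<|x|<1$
\[
u^*(x)\le
\begin{cases}
C\log(2/|x|)&\text{if }\gamma=0,\\
C|x|^{-\gamma}&\text{if }\gamma>0.
\end{cases}
\]
In particular, $u^*(x)\le C_\mu|x|^{-\mu}$ for every $\mu>\gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) and the last assertion of (b) form the main theorem of Capella, D\'avila, Dupaigne and Sire \cite{CDDS}. The endpoint bounds in (b) are slightly stronger and require no additional work.
\end{remark}

\begin{remark}
In the arXiv version of \cite{CDDS}, the range in (b) is printed as $\mu<\gamma$. This is a misprint. The proof given there produces the exponents $\mu=n-2s-\beta$ with $\beta<n/2+1+\sqrt{n-1}-s$, that is, $\mu>\gamma$. The printed range cannot be correct, since a negative $\mu$ would force the positive, radially nonincreasing function $u^*$ to tend to zero at the origin.
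\end{remark}

For $s=1$ and $f(u)=e^u$, Joseph and Lundgren \cite{JL} found that the extremal solution in the ball is bounded precisely when $n\le9$. Cabr\'e and Capella \cite{CC} proved boundedness in these dimensions for general $f$, by testing stability with multiples of the radial derivative. Villegas \cite{V} then obtained the sharp pointwise bounds. Without symmetry, dimension $9$ was reached by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}.

For $s<1$, the proof in \cite{CDDS} applies the method of \cite{CC} to the Caffarelli--Silvestre extension \cite{CS} of $u_\lambda$ to a half-cylinder. It needs regularity theory and maximum principles for a degenerate equation, moving planes, and decay estimates in the cylinder. To return from the extension to $u_\lambda$, it absorbs a term containing the vertical derivative, which rests on a strict inequality for a constant defined by a singular integral. Sanz-Perela \cite{SP} adapted this scheme to the integral fractional Laplacian, in the same dimensions, and Zhang, Zhong, Wang and Chen \cite{ZZWC} recently followed it for MEMS nonlinearities. For the integral operator and convex nonlinearities, Xiao \cite{X} has proved interior H\"older estimates without symmetry in the optimal range of dimensions. We do not try to enlarge the range in (a).

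Our proof uses none of the tools just listed. We write $G$ as an integral of the resolvents $(t-\Delta)^{-1}$, each of which acts on radial functions through an ordinary differential equation. Semi-stability in the form \eqref{stability} is then exploited one resolvent at a time (Lemma~\ref{lem:stab}). The same differential equation, tested against a cut-off function, converts the result directly into a pointwise bound for $f(u_\lambda)$.

Several ingredients are borrowed. The use of the radial derivative comes from \cite{CC}, and Lemma~\ref{lem:stab} is the counterpart of the stability lemma of \cite{CDDS}. The truncated power weight in Proposition~\ref{key} and the dyadic summation come from \cite{V}. The $L^1$ bound follows \cite{BCMR}, and the final Riesz potential estimate is as in \cite{CDDS}. The resolvent formula is classical \cite{B}. It underlies the usual proof that fractional powers are operator monotone, and it has recently been applied to Pohozaev identities for the spectral operator \cite{P}.

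\section{Preliminaries}\label{sec:prelim}

We write $\rho=|x|$, identify a radial function with its profile, and denote its radial derivative by a prime. Integrals without a domain, and the norms $\|\cdot\|_p$, are taken over $B_1$.

\subsection{Two representations of $G$}

For $t>0$ let $R_t=(t-\Delta)^{-1}$, with zero Dirichlet data. On each eigenfunction one checks that
\begin{equation}\label{resolvent}
G=\int_0^\infty R_t\,d\nu(t),\qquad\text{where}\quad d\nu(t)=\frac{\sin\pi s}{\pi}\,t^{-s}\,dt .
\end{equation}
If $h$ is bounded, then $R_th\in W^{2,p}(B_1)$ for all $p<\infty$, so $R_th\in C^1(\overline{B_1})$; see \cite{GT}*{Theorem 9.15}. By the maximum principle, $R_t$ preserves nonnegativity and
\begin{equation}\label{sup}
\|R_th\|_\infty\le\min(1,1/t)\,\|h\|_\infty .
\end{equation}
Hence the integral for $Gh$ converges uniformly, and $Gh\in C(\overline{B_1})$.

We also have $G=\Gamma(s)^{-1}\int_0^\infty\tau^{s-1}e^{\tau\Delta}\,d\tau$. The Dirichlet heat kernel of $B_1$ is symmetric, positive, and at most $(4\pi\tau)^{-n/2}e^{-|x-y|^2/4\tau}$; see \cite{D}. As $n>2s$, it follows that $G$ has a kernel with
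\begin{equation}\label{kernel}
0<G(x,y)=G(y,x)\le C|x-y|^{2s-n}.
\end{equation}

\subsection{Radial data}

Let $\K$ be the class of bounded, nonnegative, radially nonincreasing functions $h$ which are locally absolutely continuous in $0<\rho<1$ and satisfy
\[
[h]:=\|(1-\rho)h'\|_2<\infty .
\]
For $h\in\K$, $t>0$ and $\xi\in H^1_0(B_1)$, put
\begin{equation}\label{notation}
z_t=R_th,\qquad w_t=-z_t',\qquad Q_t(\xi)=\int\big(|\nabla\xi|^2+t\xi^2\big)\,dx .
\end{equation}

\begin{lemma}\label{lem:ode}
The function $w_t$ is nonnegative and Lipschitz, and
\begin{gather}
-\Delta w_t+\Big(t+\frac{n-1}{\rho^2}\Big)w_t=-h'\qquad\text{in }B_1\setminus\{0\},\label{ode}\\
\int_{B_1\setminus B_r}w_t^2\,dx\le\|h\|_1\,z_t(r)\qquad\text{for }0\le r<1.\label{outer}
\end{gather}
For every radial Lipschitz function $\eta$ vanishing on $\partial B_1$,
\begin{equation}\label{identity}
Q_t(\eta w_t)+(n-1)\int\frac{\eta^2}{\rho^2}\,w_t^2\,dx=\int(-h')\eta^2w_t\,dx+\int|\nabla\eta|^2w_t^2\,dx .
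\end{equation}
\end{lemma}

\begin{proof}
The function $z_t$ is radial and nonnegative, and the divergence theorem gives
\begin{equation}\label{flux}
|\partial B_\rho|\,w_t(\rho)=\int_{B_\rho}(h-tz_t)\,dx\le\|h\|_1 .
\end{equation}
The equality shows that $w_t=O(\rho)$ and that $w_t'+(n-1)w_t/\rho=h-tz_t$. Thus $w_t$ is Lipschitz, and one more differentiation gives \eqref{ode}. We have $-h'\ge0$ and $w_t(0)=0$. Also $w_t(1)\ge0$, because $z_t\ge0=z_t(1)$. So $w_t\ge0$ by the maximum principle for \eqref{ode}.

Multiplying \eqref{flux} by $w_t(\rho)$ and integrating over $(r,1)$ gives \eqref{outer}. To get \eqref{identity}, multiply \eqref{ode} by $\eta^2w_t$, integrate by parts, and use
\[
\nabla w_t\cdot\nabla(\eta^2w_t)=|\nabla(\eta w_t)|^2-|\nabla\eta|^2w_t^2 .
\]
There are no boundary terms, since $w_t'$ is bounded and $w_t(0)=\eta(1)=0$.
\end{proof}

\subsection{Interior regularity}

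The next lemma provides all the regularity that we need.

\begin{lemma}\label{lem:reg}
If $h\in\K$, then $Gh\in\K$ and
\begin{equation}\label{derivative}
-(Gh)'=\int_0^\infty w_t\,d\nu(t).
\end{equation}
For each $\ep>0$ there is $C_\ep$, independent of $h$, such that $[Gh]\le\ep[h]+C_\ep\|h\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{resolvent} and Tonelli's theorem, $Gh(r)=\int_r^1\int_0^\infty w_t(\rho)\,d\nu(t)\,d\rho$. Hence $Gh$ is radially nonincreasing and absolutely continuous, and \eqref{derivative} holds.

Let $M=|B_1|^{1/2}\|h\|_\infty$. By \eqref{outer} and \eqref{sup}, $[z_t]^2\le\|w_t\|_2^2\le M^2\min(1,1/t)$. Then \eqref{identity} with $\eta=1-\rho$ gives $t[z_t]^2\le[h][z_t]+M^2/t$, and so $[z_t]\le([h]+M)/t$. Therefore, for every $T>0$,
\[
[Gh]\le\int_0^\infty[z_t]\,d\nu(t)\le M\int_0^Td\nu(t)+([h]+M)\int_T^\infty\frac{d\nu(t)}{t}.
\]
Both integrals on the right are finite, and the last is less than $\ep$ for large $T$.
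\end{proof}

\section{Proof of Proposition~\ref{exist}}\label{sec:existence}

Define $v_0=0$ and $v_{k+1}=\lambda Gf(v_k)$. This sequence is nondecreasing. It stays below every bounded supersolution, meaning a bounded $\bar u\ge0$ with $\bar u\ge\lambda Gf(\bar u)$. If a supersolution exists, $v_k$ therefore converges to a minimal bounded solution $u_\lambda$. The constant $1$ is a supersolution for small $\lambda$, and a solution for one parameter is a supersolution for all smaller ones. So the supremum $\lambda^*$ of the parameters admitting a bounded solution is positive, and $u_\lambda$ exists and is nondecreasing in $\lambda$ on $(0,\lambda^*)$.

\medskip\noindent
(i) By Lemma~\ref{lem:reg} and induction, $v_k\in\K$. Let $L$ be the maximum of $\lambda f'$ on $[0,\|u_\lambda\|_\infty]$, so that $[\lambda f(v_k)]\le L[v_k]$. Choosing $\ep$ with $\ep L\le1/2$ in Lemma~\ref{lem:reg}, we get $[v_{k+1}]\le\frac12[v_k]+C_\lambda$. Thus $[v_k]$ is bounded, and $u_\lambda\in\K$ by weak compactness.

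\medskip\noindent
(ii) Multiplying the equation by $\varphi_1$ gives
\[
\mu_1^s\int u_\lambda\varphi_1\,dx=\lambda\int f(u_\lambda)\varphi_1\,dx .
\]
By \eqref{hyp}, $f(\tau)\ge c\tau$ for some $c>0$, whence $\lambda^*\le\mu_1^s/c<\infty$. By \eqref{hyp} again, $\mu_1^s\tau\le\frac14\lambda^*f(\tau)+C$. Hence $\int f(u_\lambda)\varphi_1\,dx\le C$ for $\lambda\ge\lambda^*/2$, and then for all $\lambda<\lambda^*$ by monotonicity. Since $f(u_\lambda)$ is radially nonincreasing, both $\|f(u_\lambda)\|_1$ and $f(u_\lambda(1/2))$ are at most a constant times $\int_{B_{1/2}}f(u_\lambda)\varphi_1\,dx$. As $u_\lambda\le f(u_\lambda)/c$, this proves (ii).

\medskip\noindent
(iii) We use Schur's test. For $0<\sigma<\lambda$ let
\[
\phi=u_\lambda-u_\sigma,\qquad V_\sigma=\lambda\int_0^1f'(u_\sigma+\theta\phi)\,d\theta\ge0 .
\]
Then $\phi=G(V_\sigma\phi)+(\lambda-\sigma)Gf(u_\sigma)$, so $\phi>G(V_\sigma\phi)\ge0$ in $B_1$. Given $\psi\in L^2(B_1)$, multiply the inequality
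\[
2\psi(x)\psi(y)\le\psi(x)^2\,\frac{\phi(y)}{\phi(x)}+\psi(y)^2\,\frac{\phi(x)}{\phi(y)}
\]
by $G(x,y)V_\sigma(x)V_\sigma(y)$ and integrate. By the symmetry of the kernel,
\[
\int V_\sigma\psi\,G(V_\sigma\psi)\,dx\le\int V_\sigma\psi^2\,\frac{G(V_\sigma\phi)}{\phi}\,dx\le\int V_\sigma\psi^2\,dx .
\]
As $\sigma\nearrow\lambda$, the functions $u_\sigma$ increase to a solution for the parameter $\lambda$ lying below $u_\lambda$, hence to $u_\lambda$ itself. So $V_\sigma\to\lambda f'(u_\lambda)$ pointwise and boundedly, and \eqref{stability} follows. \qed

\section{Weighted integrability}\label{sec:weighted}

From now on $0<\lambda<\lambda^*$, $u=u_\lambda$ and $h=\lambda f(u)$. Thus $h\in\K$ and $u=Gh$. The letter $C$ denotes constants independent of $\lambda$. With $w_t$ as in \eqref{notation}, let
\[
W=\int_0^\infty w_t^2\,d\nu(t).
\]
Integrating \eqref{outer} against $\nu$ gives
\begin{equation}\label{outerW}
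\int_{B_1\setminus B_r}W\,dx\le\|h\|_1\,u(r)\qquad\text{for }0\le r<1 .
\end{equation}
In particular $W\in L^1(B_1)$. The aim of this section is the following decay estimate.

\begin{prop}\label{key}
For $0<r\le1/2$,
\[
\int_{B_r}W\,dx\le Cr^{2+2\sqrt{n-1}} .
\]
\end{prop}

It rests on the fact that $W$ satisfies the same inequality as $(u')^2$ does when $s=1$.

\begin{lemma}\label{lem:stab}
For every radial Lipschitz function $\eta$ vanishing on $\partial B_1$,
\begin{equation}\label{hardy}
(n-1)\int\frac{\eta^2}{\rho^2}\,W\,dx\le\int|\nabla\eta|^2\,W\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\lambda f'(u)$, $\psi=-\eta u'$ and $g=V\psi=-\eta h'$. Both $\psi$ and $g$ belong to $L^2(B_1)$, by Proposition~\ref{exist}(i). Expanding $Q_t(R_tg-\eta w_t)\ge0$, we find
\[
2\int g\,\eta w_t\,dx\le\int g\,R_tg\,dx+Q_t(\eta w_t).
\]
Substituting \eqref{identity} for the last term yields
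\[
\int g\,\eta w_t\,dx+(n-1)\int\frac{\eta^2}{\rho^2}\,w_t^2\,dx\le\int g\,R_tg\,dx+\int|\nabla\eta|^2w_t^2\,dx .
\]
We integrate this against $\nu$, noting that $g\eta w_t\ge0$. By \eqref{derivative}, $\int_0^\infty\eta w_t\,d\nu(t)=\psi$. Using also \eqref{resolvent}, we obtain
\[
\int V\psi^2\,dx+(n-1)\int\frac{\eta^2}{\rho^2}\,W\,dx\le\int V\psi\,G(V\psi)\,dx+\int|\nabla\eta|^2\,W\,dx .
\]
Since $\int V\psi^2\,dx$ is finite, \eqref{hardy} follows from \eqref{stability}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $a=\sqrt{n-1}$ and apply \eqref{hardy} with
\[
\eta(\rho)=
\begin{cases}
r^{-a}&\text{if }\rho\le r,\\
\rho^{-a}&\text{if }r\le\rho\le1/2,\\
2^{a+1}(1-\rho)&\text{if }1/2\le\rho\le1 .
\end{cases}
\]
The contributions of the annulus $r<\rho<1/2$ to the two sides are finite and equal. Cancelling them and using \eqref{outerW}, we are left with
\[
(n-1)\,r^{-2a-2}\int_{B_r}W\,dx\le4^{a+1}\int_{B_1\setminus B_{1/2}}W\,dx\le4^{a+1}\|h\|_1\,u(1/2).
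\]
The right-hand side is bounded by Proposition~\ref{exist}(ii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\noindent{\bf Step 1.} We show that if $\beta>0$ and $\beta\ge\gamma+2s$, then
\begin{equation}\label{pointwise}
h(\rho)\le C\rho^{-\beta}\qquad\text{for }0<\rho<1 .
\end{equation}

Fix a nonnegative $\chi\in C_c^\infty((0,1))$ equal to $1$ on $[1/4,1/2]$. For $0<r\le1/2$ put $\chi_r(x)=\chi(|x|/r)$. If $0<t\le r^{-2}$, then
\[
\Big|-\Delta\chi_r+\Big(t+\frac{n-1}{\rho^2}\Big)\chi_r\Big|\le Cr^{-2}.
\]
Since $-h'\ge0$, testing \eqref{ode} with $\chi_r$ gives, for these $t$,
\begin{align*}
r^{n-1}\big(h(r/4)-h(r/2)\big)&\le C\int(-h')\chi_r\,dx\\
&\le Cr^{-2}\int_{B_r}w_t\,dx\le Cr^{n/2-2}\Big(\int_{B_r}w_t^2\,dx\Big)^{1/2}.
\end{align*}
The left-hand side is nonnegative and does not depend on $t$. We square and integrate against $\nu$ over $(0,r^{-2})$, an interval whose $\nu$-measure is a constant times $r^{2s-2}$. By Proposition~\ref{key},
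\[
r^{n+2s}\big(h(r/4)-h(r/2)\big)^2\le C\int_{B_r}W\,dx\le Cr^{2+2\sqrt{n-1}} .
\]
In other words, $h(\rho)-h(2\rho)\le C\rho^{-\gamma-2s}\le C\rho^{-\beta}$ for $0<\rho\le1/8$. We add these inequalities at $\rho,2\rho,4\rho,\dots$ until the radius exceeds $1/8$. As $h$ is nonincreasing, this gives, for all $0<\rho<1$,
\[
h(\rho)\le h(1/8)+C\sum_{j\ge0}(2^j\rho)^{-\beta}.
\]
Finally $h(1/8)\le\|h\|_1/|B_{1/8}|\le C$ by Proposition~\ref{exist}(ii), and \eqref{pointwise} follows.

\medskip
\noindent{\bf Step 2.} Conclusion. Suppose in addition that $\beta<n$. By \eqref{kernel} and \eqref{pointwise}, for $0<|x|<1$,
\begin{equation}\label{riesz}
u_\lambda(x)\le C\int_{B_1}\frac{dy}{|x-y|^{n-2s}|y|^{\beta}}\le C|x|^{2s-\beta}+C\int_{|x|}^1\tau^{2s-\beta-1}\,d\tau .
\end{equation}
Here the region $|y|\le2|x|$ gives the first term, by scaling. In the remaining region $|x-y|\ge|y|/2$, which gives the second.

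(a) If $\gamma<0$, take $\beta=\max(\gamma+2s,s)$. Then $0<\beta<2s$, and the right-hand side of \eqref{riesz} is bounded.

(b) If $\gamma\ge0$, take $\beta=\gamma+2s$, which lies in $[2s,n/2)$. The right-hand side of \eqref{riesz} is at most $C\log(2/|x|)$ when $\gamma=0$, and at most $C|x|^{-\gamma}$ when $\gamma>0$.

The constants do not depend on $\lambda$, so the same bounds hold for $u^*$. \qed

\begin{bibdiv}
\begin{biblist}

\bib{B}{article}{
  author={Balakrishnan, A. V.},
  title={Fractional powers of closed operators and the semigroups generated by them},
  journal={Pacific J. Math.},
  volume={10},
  date={1960},
  pages={419--437},
}

\bib{BCMR}{article}{
  author={Brezis, H.},
  author={Cazenave, T.},
  author={Martel, Y.},
  author={Ramiandrisoa, A.},
  title={Blow up for $u_t-\Delta u=g(u)$ revisited},
  journal={Adv. Differential Equations},
  volume={1},
  date={1996},
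  pages={73--90},
}

\bib{CC}{article}{
  author={Cabr{\'e}, X.},
  author={Capella, A.},
  title={Regularity of radial minimizers and extremal solutions of semilinear elliptic equations},
  journal={J. Funct. Anal.},
  volume={238},
  date={2006},
  pages={709--733},
}

\bib{CFRS}{article}{
  author={Cabr{\'e}, X.},
  author={Figalli, A.},
  author={Ros-Oton, X.},
  author={Serra, J.},
  title={Stable solutions to semilinear elliptic equations are smooth up to dimension 9},
  journal={Acta Math.},
  volume={224},
  date={2020},
  pages={187--252},
}

\bib{CS}{article}{
  author={Caffarelli, L.},
  author={Silvestre, L.},
  title={An extension problem related to the fractional Laplacian},
  journal={Comm. Partial Differential Equations},
  volume={32},
  date={2007},
  pages={1245--1260},
}

\bib{CDDS}{article}{
  author={Capella, A.},
  author={D{\'a}vila, J.},
  author={Dupaigne, L.},
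  author={Sire, Y.},
  title={Regularity of radial extremal solutions for some non local semilinear equations},
  journal={Comm. Partial Differential Equations},
  volume={36},
  date={2011},
  pages={1353--1384},
  note={arXiv:1004.1906},
}

\bib{D}{book}{
  author={Davies, E. B.},
  title={Heat kernels and spectral theory},
  publisher={Cambridge University Press},
  date={1989},
}

\bib{GT}{book}{
  author={Gilbarg, D.},
  author={Trudinger, N. S.},
  title={Elliptic partial differential equations of second order},
  edition={2},
  publisher={Springer},
  date={1983},
}

\bib{JL}{article}{
  author={Joseph, D. D.},
  author={Lundgren, T. S.},
  title={Quasilinear Dirichlet problems driven by positive sources},
  journal={Arch. Rational Mech. Anal.},
  volume={49},
  date={1973},
  pages={241--269},
}

\bib{SP}{article}{
  author={Sanz-Perela, T.},
  title={Regularity of radial stable solutions to semilinear elliptic equations for the fractional Laplacian},
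  journal={Commun. Pure Appl. Anal.},
  volume={17},
  date={2018},
  pages={2547--2575},
}

\bib{V}{article}{
  author={Villegas, S.},
  title={Sharp estimates for semi-stable radial solutions of semilinear elliptic equations},
  journal={J. Funct. Anal.},
  volume={262},
  date={2012},
  pages={3394--3408},
}

\bib{X}{article}{
  author={Xiao, Y.},
  title={Universal H\"older estimates for stable solutions to semilinear equations of fractional order},
  date={2026},
  note={arXiv:2610.24727},
}

\bib{ZZWC}{article}{
  author={Zhang, S.},
  author={Zhong, T.},
  author={Wang, J.},
  author={Chen, J.},
  title={Regularity of stable and extremal solutions to fractional MEMS equations},
  date={2026},
  note={arXiv:2612.23683},
}

\bib{P}{misc}{
  title={A resolvent based Pohozaev identity for the spectral fractional Laplacian},
  date={2026},
  note={arXiv:2612.11658},
}

\end{biblist}
\end{bibdiv}

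\end{document}
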